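\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\aug}{\mathfrak a}
\newcommand{\source}{\mathbf s}
\newcommand{\range}{\mathbf r}

\title{On the decidability of simplicity for self-similar groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that simplicity is decidable for the $C^*$-algebra and the Steinberg algebras of every self-similar action of a bundle of finitely generated nilpotent groups on a finite graph without sources. The action need not be faithful, finite-state or contracting. Katsura algebras are the case of infinite cyclic groups. We also prove that for groups generated by finite automata no algorithm decides simplicity, either of the reduced $C^*$-algebra or of the Steinberg algebra over any given field.
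\end{abstract}

\maketitle

\section{Introduction}

Self-similar actions are a rich source of $C^*$-algebras to which the Kirchberg--Phillips classification may apply. The algebras of Katsura \cite{Kat}, for instance, come from actions of infinite cyclic groups on graphs \cite{EP}. The hardest hypothesis to verify is usually simplicity. The underlying groupoids need not be Hausdorff, and so their $C^*$-algebras and Steinberg algebras may have a non-zero \emph{singular ideal} \cite{CEPSS}.

Abstract criteria for this ideal to vanish are now available \cite{BGHL,Hume1}, and Hume \cite{Hume2} has recently characterized the self-similar groups whose $C^*$-algebras are Kirchberg algebras. These criteria range over all infinite paths and all finite sets of group elements, and they do not give algorithms. To our knowledge, algorithms exist in two non-Hausdorff settings. The first is that of contracting actions \cite{SS,GNSV,Aak}. The second is that of Katsura algebras and their faithful quotients, treated by Aakre and Szak\'acs \cite{AS}, where the groups are cyclic but the action need not be contracting. This paper asks how far decidability extends.

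Our main result, Theorem \ref{thm:main}, is that simplicity is decidable for all self-similar bundles of finitely generated nilpotent groups. It applies to the $C^*$-algebra and to Steinberg algebras in every characteristic, with no finiteness assumption on the sections. It is new already for $\ZZ^2$. It rests on a characterization of simplicity by a finite set of subgroups, the minimal limits of path stabilizers (Theorem \ref{thm:criterion}). For free abelian groups this becomes an explicit condition on matrices which extends \cite[Cor.~5.8]{AS} to every rank and does not depend on the field (Corollary \ref{cor:abelian}).

The method of \cite{AS} does not extend to this setting. It attaches a rational number to each path and inspects simple paths and cycles, asking in particular whether a path with value zero exists. For $\ZZ^3$ the numbers become matrices, and that question becomes the mortality problem, which is undecidable \cite{Pat}. Instead, we approximate the minimal limits from below and from above, and prove that the two approximations meet after finitely many steps. The main tools are a pumping lemma for denominators of matrix products and the computability of the linear hull of a matrix semigroup \cite{BS,HOPW}.

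Our second result, Theorem \ref{thm:undecidable}, is that simplicity is undecidable for groups generated by finite automata. Thus the contraction hypothesis in the algorithms of \cite{SS,GNSV,Aak} cannot be weakened to finite-stateness. The proof is a reduction from a theorem of Bartholdi and Mitrofanov \cite{BM}.

Unlike \cite{AS}, we obtain no complexity bound. We also leave open whether the algorithm extends to polycyclic groups, although the characterization does.

Section 2 fixes notation and states the results we quote. Section 3 characterizes simplicity. Section 4 proves the pumping lemma, Section 5 applies it to systems of rational matrices, and Section 6 gives the algorithm. Section 7 proves undecidability, and Section 8 contains examples.

\section{Preliminaries}

\subsection{Graphs and self-similar groupoids}

We follow the conventions of \cite{AS}. All graphs are finite. A path $p=e_1\cdots e_n$ in a graph $E$ satisfies $\source(e_i)=\range(e_{i+1})$, and we say that it \emph{starts} at $\range(p)$ and \emph{ends} at $\source(p)$. The finite and infinite paths starting at $v$ form the sets $vE^*$ and $vE^\omega$.

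A \emph{self-similar bundle of groups} $(G,E)$ consists of a graph $E$ without sources and a countable group $G_v$ for each vertex $v$. Each $G_v$ acts on $vE^*$, preserving lengths and end vertices, and there are \emph{sections} $g|_p\in G_{\source(p)}$ satisfying
\[
g(pq)=g(p)\,g|_p(q),\qquad g|_{pq}=(g|_p)|_q,\qquad (gh)|_p=g|_{h(p)}h|_p .
\]
The action need not be faithful. We write $D_p$ for the stabilizer of $p$, and $D_p^0$ for the kernel of the homomorphism $g\mapsto g|_p$ on $D_p$. Elements of $D_p^0$ are said to \emph{strongly fix} $p$.

If $E$ has one vertex and the action is faithful, $G$ is a \emph{self-similar group} over the alphabet of edges. It is an \emph{automaton group} if it is generated by a finite set closed under sections. It is \emph{contracting} if one finite set contains the sections of each element at all sufficiently long words.

\subsection{Simplicity of the associated algebras}

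Let $K$ be a field and let $\G$ be the ample groupoid of $(G,E)$. Let $J_K\subseteq K\G$ and $J\subseteq C_r^*(\G)$ be the singular ideals, which consist of the functions whose support has empty interior.

For $H\le G_v$, let $\aug(H)$ be the kernel of the natural map $KG_v\to K[G_v/H]$. In the inverse semigroup algebra of $(G,E)$ we have $gp=g(p)g|_p$. Hence, for $a\in KG_v$ and $p\in vE^*$, we have $ap=0$ exactly when $a\in\aug(D_p^0)$. We call $a$ \emph{tight} if every path in $vE^\omega$ has a prefix $p$ with $ap=0$. We call it \emph{singular} if every $p\in vE^*$ has an extension $pq$ with $apq=0$. Consider the following conditions.
\begin{itemize}
\item[(Cof)] All cycles of $E$ lie in one strongly connected component.
\item[(Cyc)] Every cycle of $E$ has an entrance.
\item[(Evr)] Every $g\in G_v$ which fixes all of $vE^*$ strongly fixes some path.
\end{itemize}

\begin{Theorem}[see {\cite[Section 2.2]{AS}}]\label{thm:known}
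The algebra $K\G$ is simple if and only if (Cof), (Cyc) and (Evr) hold and $J_K=0$. If the three conditions hold and $J=0$, then $C_r^*(\G)$ is purely infinite simple, and the converse holds when $\G$ is amenable. Moreover, $J_K=0$ if and only if every singular element of every $KG_v$ is tight.
\end{Theorem}

The next statement is \cite[Section 3]{AS}, with nilpotent groups in place of abelian ones.

\begin{Proposition}\label{prop:cstar}
If the groups $G_v$ are finitely generated and nilpotent, then $\G$ is amenable, and $C_r^*(\G)$ is simple if and only if $\CC\G$ is.
\end{Proposition}

\begin{proof}
Amenability of $\G$ follows from that of the groups \cite[Thm.~2.18]{MS}. So it suffices to show that $J_\CC=0$ implies $J=0$. By \cite[Lemma 3.2]{AS}, whose proof does not use commutativity, we may replace $\G$ by its gauge invariant subgroupoid. The isotropy groups there are increasing unions of quotients of subgroups of the $G_v$, hence direct limits of virtually torsion-free solvable groups. For such isotropy, a non-zero singular ideal meets the convolution algebra non-trivially \cite[Thms.~H and I]{Hume1}. The singular functions of the Steinberg algebra are dense in this intersection \cite[Thm.~6.3]{GH}.
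\end{proof}

\subsection{Rational matrices}

A subset of a finite-dimensional rational vector space is \emph{bounded} if it lies in a finitely generated subgroup, that is, if it has bounded denominators. A square matrix has bounded powers exactly when it is integral over $\ZZ$. We use Shirshov's theorem \cite[Section 4.2]{Row} in the following form.

\begin{Theorem}\label{thm:shirshov}
A finitely generated semigroup of rational matrices, each of whose elements has bounded powers, is bounded.
\end{Theorem}

The \emph{linear hull} of a non-empty set $X$ of rational matrices is the smallest finite union of subspaces containing $X$. Its maximal subspaces are its \emph{components}. Every subspace contained in the hull lies in a component. By minimality, if $Z$ is a component, then $X\cap Z$ is not covered by finitely many proper subspaces of $Z$.

\begin{Theorem}[\cite{BS}, see also \cite{HOPW}]\label{thm:hull}
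Given a graph whose edges are labelled by rational matrices of compatible sizes, one can compute the linear hull of the set of products along the paths between two given vertices.
\end{Theorem}

\section{Limit subgroups and simplicity}

A \emph{system} on a graph $E$ assigns to each vertex $v$ a group $G_v$, all of whose subgroups are finitely generated. To each edge $e$ it assigns a finite index subgroup $D_e\le G_{\range(e)}$ and a homomorphism $\sigma_e\colon D_e\to G_{\source(e)}$. Here $E$ may have sources. Composing along a path $p$ gives a homomorphism $\sigma_p$ with domain $D_p$, and we write $p^{-1}L$ for $\sigma_p^{-1}(L)$. A self-similar bundle of polycyclic-by-finite groups is a system, with $\sigma_e(g)=g|_e$.

A \emph{limit subgroup} at $v$ is an element of the closure of $\{D_p\colon p\in vE^*\}$ in the compact space $\{0,1\}^{G_v}$. Let $\D_v$ be the set of limit subgroups at $v$ which are minimal under inclusion. The use of limits of subgroups to study singular ideals comes from \cite{BGHL,Hume1}.

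\begin{Definition}
A \emph{floor} $\LL$ consists of finite non-empty sets $\LL_v$ of subgroups of $G_v$ with the following property: for every edge $e$ and every $L'\in\LL_{\source(e)}$, some $L\in\LL_{\range(e)}$ satisfies $L\le e^{-1}L'$. The graph $\Delta(\LL)$ has vertex set $\bigsqcup_v\LL_v$, with an edge labelled $e$ starting at $L$ and ending at $L'$ whenever $L\le e^{-1}L'$.
\end{Definition}

Working backwards from its end, every path $p$ of $E$ lifts to $\Delta(\LL)$. If a lift starts at $L$, then $L\le D_p$.

\begin{Lemma}\label{lem:floor}
\begin{enumerate}
\item Every limit subgroup at $v$ contains a member of $\D_v$, and the sets $\D_v$ form a floor $\D$.
\item If every member of a floor $\LL$ contains a limit subgroup, then $\D_v$ is the set of minimal members of $\LL_v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The intersection of a chain of limit subgroups is a limit subgroup, so Zorn's lemma gives the first claim. If $\D_v$ were infinite, a sequence of distinct members $D_n$ would converge to a limit subgroup $D$. As $D$ is finitely generated, $D\le D_n$ for large $n$. Then $D=D_n$ by minimality, a contradiction. Finally, the map $L\mapsto e^{-1}L$ is continuous and sends $D_q$ to $D_{eq}$, so it preserves limit subgroups. Hence $\D$ is a floor.

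(2) Every $D_p$ contains a member of the finite set $\LL_v$, and therefore so does every limit subgroup. Thus each $D\in\D_v$ contains some $L\in\LL_v$, which in turn contains a limit subgroup. This forces $D=L$. So $\D_v\subseteq\LL_v$, and the claim follows from (1).
\end{proof}

\begin{Theorem}\label{thm:criterion}
Let $(G,E)$ be a self-similar bundle of polycyclic-by-finite groups, and put
\[
P_v=\bigcap_{D\in\D_v}\aug(D)\subseteq KG_v .
\]
Then $K\G$ is simple if and only if (Cof) and (Cyc) hold and every element of every $P_v$ is tight. If (Evr) holds, then $P_v$ is the set of singular elements of $KG_v$.
\end{Theorem}

\begin{proof}
The left ideal $\aug(H)$ increases with $H$. Whether $a\in\aug(H)$ depends only on which of the elements $g^{-1}h$, for $g,h$ in the support of $a$, lie in $H$. Hence $P_v=\bigcap_{p\in vE^*}\aug(D_p)$. Since $D^0_{pq}\le D_p$, every singular element lies in $P_v$.

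Assume (Evr), and let $a\in P_v$ and $p\in vE^*$. For any one group element, every path has an extension which this element either moves or strongly fixes. Both properties pass to further extensions. So some extension $pq$ is moved or strongly fixed by each of the finitely many elements $g^{-1}h$. Then $a\in\aug(D_{pq})$ implies $a\in\aug(D^0_{pq})$, and $a$ is singular.

Finally, if $g$ fixes all of $vE^*$, then $1-g\in P_v$. If $1-g$ is tight, then $g$ strongly fixes a path. So tightness of the sets $P_v$ implies (Evr), and Theorem \ref{thm:known} completes the proof.
\end{proof}

If the groups are free abelian, each $\sigma_p$ extends to a linear map $M_p$ of rational vector spaces.

\begin{Corollary}\label{cor:abelian}
Suppose that the groups $G_v$ are free abelian of finite rank and that (Cof) and (Cyc) hold. Then $K\G$ is simple if and only if there is an $n$ such that, for every path $p$ of length $n$, the map $M_p$ vanishes on some member of $\D_{\range(p)}$. In particular, simplicity does not depend on $K$.
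\end{Corollary}

\begin{proof}
Suppose there is no such $n$. By K\"onig's lemma there is a path $x\in vE^\omega$ none of whose prefixes annihilates a member of $\D_v$. The kernels of the maps $M_q$ along $x$ increase and stabilize. So each $D\in\D_v$ contains an element $g_D$ lying in none of these kernels. Put $a=\prod_{D}(1-g_D)\in P_v$. For each prefix $q$ of $x$, every $g_D$ has infinite order in $G_v/D_q^0$, so $1-g_D$ is not a zero divisor in $K[G_v/D^0_q]$. Hence $aq\ne0$, and $a$ is not tight.

Conversely, suppose $n$ exists, and let $x\in vE^\omega$. If the image of $M_q$ met every member of $\D_{\source(q)}$ non-trivially for every prefix $q$ of $x$, then the rank of $M_q$ would drop every $n$ steps. This is impossible, so for some prefix $q$ the image meets some $D\in\D_{\source(q)}$ trivially. Then $D_q^0=q^{-1}D$ is a limit subgroup, and $aq=0$ for all $a\in P_v$.
\end{proof}

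\section{A pumping lemma}

Let $V$ and $V'$ be finite-dimensional rational vector spaces. Let $M_e\in\operatorname{End}V$ and $R_e\in\operatorname{End}V'$, for $e$ in a finite alphabet. For a word $w=e_1\cdots e_n$ put $M_w=M_{e_n}\cdots M_{e_1}$, and define $R_w$ in the same way. Fix $g\in V$ and $h\in V'$, and call $w$ \emph{alive} if $R_wh\ne0$. Prefixes of alive words are alive. The alive words need not form a regular language, so Theorem \ref{thm:shirshov} does not apply to them directly. We use induction on ranks, a device familiar from the theory of matrix semigroups \cite{MaSi,HOPW}.

\begin{Proposition}\label{prop:pump}
If $\{M_wg\colon w\text{ alive}\}$ is unbounded, then there are words $w$ and $z$ such that $wz^n$ is alive for all $n$ and $\{M_z^nM_wg\colon n\ge0\}$ is unbounded.
\end{Proposition}

\begin{proof}
Suppose there are no such $w$ and $z$. For a word $u$, let $V_u$ be the span of the vectors $M_wg$ with $wu$ alive.

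Only finitely many subspaces $V_u$ occur. Indeed, choose a finite set $I$ of words for which the tensors $M_wg\otimes R_wh$, $w\in I$, span all such tensors. If a functional $\phi$ vanishes on $M_wg$ whenever $w\in I$ and $wu$ is alive, then $\phi\otimes R_u$ vanishes on all the tensors. So $\phi$ vanishes on $V_u$. Thus $V_u$ is spanned by a subset of $\{M_wg\colon w\in I\}$.

Fix a projection $\pi_u$ onto $V_u$ which depends only on $V_u$, and put $T_u=M_u\pi_u$. Define the \emph{rank} of $u$ to be the rank of $R_u$. We show by downward induction on $\rho\ge1$ that the matrices $T_u$ with $u$ of rank at least $\rho$ form a bounded set. The case $\rho=1$ gives the required contradiction, because $M_ug=T_ug$ for alive $u$. For $\rho>\dim V'$ there is nothing to prove.

\emph{Step 1: cutting into blocks.} Let $\Omega$ be the set of non-empty words of rank $\rho$ whose non-empty proper prefixes all have larger rank. If $y=y'e\in\Omega$, where $e$ is a letter, then $V_y\subseteq V_{y'}$ and so $T_y=M_eT_{y'}\pi_y$. By induction, $\{T_y\colon y\in\Omega\}$ is bounded.

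A word $u$ of rank $\rho$ factors as $y_1\cdots y_nu'$, where $y_i\in\Omega$ and $u'$ is empty or has larger rank. Evaluating on the vectors spanning $V_u$ gives
\[
T_u=T_{u'}T_{y_n}\cdots T_{y_1}\pi_u .
\]
Put $\Lambda_y=\bigwedge^\rho R_y$. It remains to bound the products
\begin{equation}\label{eq:products}
T_{y_n}\cdots T_{y_1}\qquad\text{with } y_i\in\Omega\text{ and }\Lambda_{y_n}\cdots\Lambda_{y_1}\ne0 .
\end{equation}

\emph{Step 2: reducing to finitely many blocks.} We claim that there is a finite set $\Omega_0\subseteq\Omega$ with the following property. If $y\in\Omega$ and $\psi$ is a linear functional with $\psi(\Lambda_y)\neq0$, then $T_y$ lies in the additive group generated by
\[
\{T_{y'}\colon y'\in\Omega_0,\ \psi(\Lambda_{y'})\ne0\}.
\]
Otherwise we can choose an infinite sequence $(y_j,\psi_j)$ such that $\psi_j(\Lambda_{y_j})\ne0$, and $T_{y_j}$ is not in the group generated by those $T_{y_i}$ with $i<j$ and $\psi_j(\Lambda_{y_i})\ne0$. By Ramsey's theorem we may assume that $\psi_j(\Lambda_{y_i})$ is zero for all $i<j$, or non-zero for all $i<j$. In the first case the $\Lambda_{y_j}$ are linearly independent. In the second, the $T_{y_j}$ generate a strictly increasing chain of subgroups of a finitely generated abelian group. Both are impossible, which proves the claim.

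Apply the claim to the factors of a product \eqref{eq:products} one at a time. Each time, take for $\psi$ a non-zero entry of the product of the $\Lambda$'s, viewed as a function of the factor being replaced. It follows that the product is an integer combination of products \eqref{eq:products} with all $y_i\in\Omega_0$.

\emph{Step 3: bounding the remaining products.} For $y,y'\in\Omega_0$, write $y\to y'$ if $\Lambda_{y'}\Lambda_y\ne0$. This means that $R_{y'}$ is injective on the image of $R_y$. In that case $wyy'$ is alive whenever $wy$ is, so $M_yV_y\subseteq V_{y'}$.

Let $y_1\to\dots\to y_n\to y_1$ be a closed walk, and put $z=y_1\cdots y_n$. Then
\[
(T_{y_n}\cdots T_{y_1})^j=M_z^j\pi_{y_1}\qquad(j\ge1).
\]
If $wy_1$ is alive, then so is every $wz^j$, and the vectors $M_z^jM_wg$ are bounded by assumption. Hence $T_{y_n}\cdots T_{y_1}$ has bounded powers.

For each arrow $y\to y'$, form the block matrix indexed by $\Omega_0$ which has $T_y$ in position $(y',y)$ and zeros elsewhere. A product of these matrices either has square zero or comes from a closed walk. By Theorem \ref{thm:shirshov} they generate a bounded semigroup. So the products \eqref{eq:products} are bounded.
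\end{proof}

\section{Systems of rational matrices}

A \emph{linear system} on a graph $E$ consists of spaces $V_v=\QQ^{m_v}$ and linear maps $M_e\colon V_{\range(e)}\to V_{\source(e)}$. It defines a system with $G_v=\ZZ^{m_v}$, in which $D_p$ is the set of $u$ such that $M_qu$ is integral for every prefix $q$ of $p$, including the empty prefix. Put $m=\max_v m_v$.

\begin{Definition}
A finite set $F\subseteq V_v$ \emph{escapes} if for every integer $c\ge1$ there is a path $p\in vE^*$ with $cF\cap D_p=\emptyset$. A subspace $U\le V_v$ is a \emph{ceiling} if every finite set disjoint from $U$ escapes.
\end{Definition}

If $M_pF$ escapes, then so does $F$. Moreover,
\begin{equation}\label{eq:escape}
F\text{ escapes}\iff F\cap\QQ D=\emptyset\text{ for some }D\in\D_v .
\end{equation}
Indeed, if $F$ misses $\QQ D$, then $cF$ misses $D$, and hence misses some $D_p$. If $F$ meets every $\QQ D$, then some $cF$ meets every member of $\D_v$, and hence meets every $D_p$.

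Our aim is to list the ceilings effectively. For a cycle $z$ at $v$, let $B_z$ be the subspace of those $u\in V_v$ for which $\{M_z^nu\colon n\geq0\}$ is bounded. It is computable, being the kernel of $f(M_z)$, where $f$ is the product, with multiplicities, of the monic irreducible factors of the characteristic polynomial which lie in $\ZZ[t]$. Note that $B_{z^d}=B_z$ for $d\geq1$.

\begin{Definition}
The \emph{derivable} subspaces are those obtained from the spaces $V_v$ by finitely many applications of the following rules.
\begin{itemize}
\item[(R1)] Let $Z$ be a component of the linear hull of $\{M_p\colon p\in vE^*v'\}$. From $U\le V_{v'}$, derive $Z^{-1}U=\{u\in V_v\colon Zu\subseteq U\}$.
\item[(R2)] Let $z$ be a cycle at $v$. From $U\le V_v$ with $M_zU\subseteq U$, derive $U^z=\{u\in B_z\colon M_z^mu\in U\}$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:sound}
Every derivable subspace is a ceiling.
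\end{Lemma}

\begin{proof}
The empty set escapes, so $V_v$ is a ceiling. Let $U$ be a ceiling.

Suppose that a finite set $F$ misses $Z^{-1}U$. For each $u\in F$, the set $\{X\in Z\colon Xu\in U\}$ is a proper subspace of $Z$. Some $M_p\in Z$ avoids all these subspaces. Then $M_pF$ misses $U$, so $F$ escapes.

Suppose that $F$ misses $U^z$, and let $c\ge1$. For large $n$, the set $c(F\setminus B_z)$ misses $D_{z^n}$. The kernels of the powers of $M_z$ on $V_v/U$ stabilize by the $m$th power, so $M_z^n(F\cap B_z)$ misses $U$. Hence $cM_z^n(F\cap B_z)$ misses some $D_q$, and $cF$ misses $D_{z^nq}$.
\end{proof}

The converse depends on the following proposition. Its proof uses the floor $\D$, which exists although we cannot yet compute it.

\begin{Proposition}\label{prop:cycles}
There is a finite set $S$ of cycles with the following property. If a non-empty set $F$ escapes, then there are a path $p$ and a cycle $z\in S$ at $\source(p)$ such that $M_pF\not\subseteq B_z$, and $M_z^nM_pF$ escapes for all $n\geq0$.
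\end{Proposition}

\begin{proof}
We work in $\Delta=\Delta(\D)$. A path $q$ in $\Delta$ from $D$ to $D'$ satisfies $M_qD\subseteq D'$. It therefore induces a map $\bar M_q$ between the quotients by $\QQ D$ and $\QQ D'$.

\emph{The set $S$.} A \emph{lasso} from $D\in\D_v$ is a pair $(q,z)$, where $q$ is a path in $\Delta$ starting at $D$ and $z$ is a cycle in $\Delta$ at the end of $q$. Let $B\le V_v$, and let $\bar B$ be its image in $V_v/\QQ D$. Call the lasso \emph{good} for $B$ if $M_qB\not\subseteq B_z$ and $\bar M_z^m\bar M_q$ is injective on $\bar B$. In that case $\bar M_z^n\bar M_q$ is injective on $\bar B$ for every $n$.

For each $j$ and each lasso, consider the tuples $(u_1,\dots,u_m)\in V_v^m$ such that some $M_qu_i$ lies outside $B_z$ and the vectors $\bar M_z^m\bar M_q\bar u_i$ span a space of dimension at least $j$. These tuples form a Zariski open set. The Zariski topology is Noetherian, so for each $j$ finitely many of these open sets have the same union as all of them. Taking $j=\dim\bar B$, we obtain a finite set of lassos such that every subspace with a good lasso from $D$ has one in this set. Let $S$ consist of the cycles of $E$ underlying these lassos, for all $D$.

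\emph{Unboundedness.} Let $F\subseteq V_v$ be non-empty and escaping. Call a path $q$ in $\Delta$ starting in $\D_v$ \emph{alive} if $M_qF$ misses $\QQ D'$, where $D'$ is the end of $q$. Prefixes of alive paths are alive. We claim that the union of the sets $M_qF$ over alive $q$ is unbounded.

If not, choose $c$ such that $cF$ is integral and $cM_qF$ is integral whenever $q$ is alive or is a one-edge extension of an alive path. Choose $c'$ such that, for every vertex $D'$ of $\Delta$, multiplication by $c'$ sends the integral vectors of $\QQ D'$ into $D'$. Lift an arbitrary $p\in vE^*$ to $\Delta$. If the lift is alive, then $cc'F\subseteq D_p$. Otherwise, let $q$ be its shortest prefix which is not alive, and let $D'$ be the end of $q$. Then $cc'M_qu\in D'$ for some $u\in F$. Since the rest of the lift starts at $D'$, we get $cc'u\in D_p$. So $cc'F$ meets every $D_p$, which contradicts the assumption that $F$ escapes.

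\emph{Pumping.} There are therefore $u\in F$ and $D\in\D_v$ such that $M_qu$ is unbounded over the alive paths starting at $D$. We apply Proposition \ref{prop:pump}, taking the edges of $\Delta$ as the alphabet. The two representations are the direct sums, over the vertices $D'\in\D_{v'}$ of $\Delta$, of the spaces $V_{v'}$ and of the spaces $(V_{v'}/\QQ D')^{\otimes|F|}$. The vector $g$ is $u$, and $h$ is the tensor product of the classes of the elements of $F$, both placed in the summand $D$.

We obtain a path $w$ ending at some $D_0$, and a cycle $y$ at $D_0$, such that every $wy^n$ is alive and $M_wu\notin B_y$. Put $F_0=M_y^mM_wF$, and let $B$ be its span. Then $F_0$ misses $\QQ D_0$ and is not contained in $B_y$. As $\bar M_y$ is injective on the image of $\bar M_y^m$, the lasso formed by the empty path and $y$ is good for $B$.

Hence some lasso $(q,z)$ from our finite set is good for $B$. Take $p=wy^mq$. Then $M_pF\not\subseteq B_z$. Moreover, each $M_z^nM_pF$ misses $\QQ D_1$, where $D_1$ is the end of $q$, and so it escapes by \eqref{eq:escape}.
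\end{proof}

\begin{Theorem}\label{thm:ceilings}
A subspace is a ceiling if and only if it contains a derivable subspace. In particular, the ceilings of a given linear system can be listed effectively.
\end{Theorem}

\begin{proof}
For a finite family $\U$ of subspaces of the spaces $V_v$, let $\U^*$ be the finite family of all subspaces $Z^{-1}U$ with $U\in\U$. It has the following two properties.
\begin{itemize}
\item[(a)] If $M_pF$ misses a member of $\U$, then $F$ misses a member of $\U^*$.
\item[(b)] For every path $p$ and every $U\in\U^*$ at $\source(p)$, some $U'\in\U^*$ at $\range(p)$ satisfies $M_pU'\subseteq U$.
\end{itemize}
Property (a) holds because $M_p$ lies in some component. For (b), write $U=Z^{-1}U_0$. Right multiplication by $M_p$ sends products along paths to products along paths, and hence sends hulls into hulls. So $ZM_p$ lies in a component $Z'$, and we take $U'=Z'^{-1}U_0$.

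We show by induction on $k$ that there is a finite family of derivable subspaces such that every escaping set spanning a space of dimension at most $k$ misses a member of the family. For $k=0$ such a set is empty, and the spaces $V_v$ suffice.

Let $\U$ be a family for $k-1$. Replacing it by $\U^*$, we may assume that the conclusion of (b) holds for $\U$. Put $d=|\U|!$, and take $S$ as in Proposition \ref{prop:cycles}. Let $\mathcal V$ consist of $\U$ together with all subspaces $U^{z^d}$, where $z\in S$, $U\in\U$ and $M_z^dU\subseteq U$. We claim that $\mathcal V^*$ works for $k$.

Let $F$ be a non-empty escaping set spanning a space of dimension at most $k$. Take $p$ and $z$ from Proposition \ref{prop:cycles}, and put $F'=M_pF\cap B_z$. The span of $F'$ has dimension less than $k$. The set $M_z^{d(m+1)}F'$ is a subset of an escaping set, so it escapes. By induction it misses some $U_0\in\U$.

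By (b), there is a self-map $\beta$ of the set of members of $\U$ at $\source(p)$ such that $M_z\beta(U)\subseteq U$ for all $U$. The map $\beta^d$ is idempotent. So $U=\beta^d(U_0)$ satisfies both $M_z^dU\subseteq U$ and $M_z^dU\subseteq U_0$. It follows that $M_z^{dm}F'$ misses $U$, and hence that $M_pF$ misses $U^{z^d}$. By (a), $F$ misses a member of $\mathcal V^*$. This completes the induction.

Now let $W\le V_v$ be a ceiling, and take the family for $k=m$. If no member at $v$ were contained in $W$, we could choose a vector outside $W$ from each such member. These vectors would form an escaping set meeting every member at $v$, a contradiction. The converse is Lemma \ref{lem:sound}. The rules are effective by Theorem \ref{thm:hull}, which gives the last statement.
\end{proof}

\section{The algorithm}

In this section, $(G,E)$ is a self-similar bundle of finitely generated nilpotent groups. It is given by $E$, finite presentations of the groups, and the action and sections of their generators on edges.

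We use standard facts about such groups \cite[Chapter 6]{Seg}, \cite{BCRS}. Let $V_v$ be the rational Lie algebra of $G_v$ modulo its torsion subgroup, and let $\log\colon G_v\to V_v$ be the logarithm. Choose coordinates in which $\log G_v\subseteq\ZZ^{m_v}$.
\begin{itemize}
\item The map $\log$ is injective on torsion-free subgroups. The image of any finite index subgroup contains $c\ZZ^{m_v}$ for some $c\geq1$.
\item There are linear maps $M_e$ with $\log(g|_e)=M_e\log g$ for all $g\in D_e$.
\item For $L\le G_v$, let $W_L$ be the span of $\log L$. Then $\sqrt L=\log^{-1}(W_L)$ consists of the elements having a positive power in $L$. It is a subgroup which contains $L$ with finite index.
\end{itemize}
All these data are computable, as are membership in subgroups and preimages of subgroups. For abelian groups, $\log$ is just the map $G_v\to G_v\otimes\QQ$.

\begin{Lemma}\label{lem:log}
Let $u\in V_v$ and $c\ge1$. There is $g\in G_v$, with $\log g$ a positive multiple of $u$, which fixes every path $p$ such that $cM_qu$ is integral for all prefixes $q$ of $p$.
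\end{Lemma}

\begin{proof}
We may assume that $cu$ is integral, as otherwise there is no such path. Choose torsion-free finite index subgroups $H_v\le G_v$. Let $H'_v$ be the intersection of $H_v$ with the subgroups $e^{-1}H_{\source(e)}$, for all edges $e$ starting at $v$. Choose $c'$ with $c'\ZZ^{m_v}\subseteq\log H'_v$ for all $v$, and take $g\in H'_v$ with $\log g=c'cu$.

Suppose that $g$ fixes a prefix $q$ of $p$ and that $g|_q\in H_{\source(q)}$. Then $\log(g|_q)=c'cM_qu$, so $g|_q\in H'_{\source(q)}$ by injectivity. Thus $g|_q$ fixes the next edge $e$, with section in $H_{\source(e)}$. The lemma follows by induction.
\end{proof}

\begin{Theorem}\label{thm:compute}
The sets $\D_v$ are computable from $(G,E)$.
\end{Theorem}

\begin{proof}
We attach a linear system to each floor $\LL$. Its vertices are the pairs $(L,C)$, where $L\in\LL_v$ and $C$ is a set of left cosets of $L$ in $\sqrt L$. The space at $(L,C)$ is $V_v\oplus\QQ$. For each edge of $\Delta(\LL)$ from $L$ to $L'$ labelled $e$, there is an edge from $(L,C)$ to $(L',C')$ carrying the map $M_e\oplus1$, where
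\[
C'=\{g|_eL'\colon gL\in C,\ g\in D_e\}.
\]
This is well defined because $L\le e^{-1}L'$. Each vertex $(L,\emptyset)$ has an additional loop carrying $\mathrm{id}\oplus\frac12$.

Let $C_L$ be the set of cosets in $\sqrt L$ other than $L$ itself. A path from $(L,C_L)$ has an underlying path $p$ in $E$, obtained by ignoring the additional loops. It ends at a vertex with empty second coordinate exactly when no element of $\sqrt L\setminus L$ fixes $p$. Call $\LL$ \emph{certified} if $W_L\oplus0$ is a ceiling at $(L,C_L)$ for every member $L$ of $\LL$.

\emph{Every member of a certified floor contains a limit subgroup.} Let $F\subseteq G_v\setminus L$ be finite. The vector $(0,1)$ and the vectors $(\log g,0)$, for $g\in F\setminus\sqrt L$, form an escaping set. So along some path each of them becomes non-integral. Let $p$ be the underlying path. No $g\in F\setminus\sqrt L$ fixes $p$, because the logarithms of its sections would be integral. The path uses an additional loop, so no element of $\sqrt L\setminus L$ fixes $p$ either. Thus $D_p\cap F=\emptyset$. By compactness, $L$ contains a limit subgroup.

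\emph{The floor $\D$ is certified.} Let $L\in\D_v$, and choose paths $p_n$ with $D_{p_n}\to L$. Lift them to $\Delta(\D)$. After passing to a subsequence, the lifts all start at the same subgroup. That subgroup is contained in $L$, and so equals $L$.

Let $F$ be a finite set missing $W_L\oplus0$, and let $c\ge1$. If $(u,t)\in F$ and $u\notin W_L$, then the element given by Lemma \ref{lem:log} is not in $L$. It therefore moves $p_n$ for large $n$, so $cM_qu$ is non-integral for some prefix $q$ of $p_n$. For large $n$, the path $p_n$ is also moved by a representative of each coset in $C_L$. So its lift from $(L,C_L)$ ends at a vertex with an additional loop. The remaining vectors $(u,t)\in F$ have $t\ne0$, and following this loop often enough makes their last coordinates non-integral after multiplication by $c$. Hence $F$ escapes.

Floors can be listed effectively, and by Theorem \ref{thm:ceilings} so can certified floors. We have shown that a certified floor exists, so the search finds one. By Lemma \ref{lem:floor}(2), its minimal members form $\D$.
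\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
There is an algorithm which takes a self-similar bundle of finitely generated nilpotent groups and the characteristic of a field $K$, and decides whether $K\G$ is simple. The same algorithm, run in characteristic zero, decides whether $C_r^*(\G)$ is simple, in which case it is purely infinite simple.
\end{Theorem}

\begin{proof}
Conditions (Cof) and (Cyc) can be checked directly. By Theorem \ref{thm:criterion}, it remains to decide whether each $P_v$ consists of tight elements. Let $T_v^n$ be the intersection of the left ideals $\aug(D^0_p)$ over all paths $p$ of length $n$ starting at $v$. By K\"onig's lemma, the tight elements of $KG_v$ form the increasing union $\bigcup_nT^n_v$. Both $P_v$ and $T_v^n$ are defined by linear equations over the prime field, so we may assume that $K$ is prime.

The integral group ring of a polycyclic group is Noetherian, and one can compute presentations of finitely generated submodules of its finitely presented modules \cite{BCM}. Given subgroups $H_1,\dots,H_r$, apply this to the submodule of $\bigoplus_i\ZZ[G_v/H_i]$ generated by $(H_1,\dots,H_r)$, or to its analogue modulo the characteristic. This yields generators of $\bigcap_i\aug(H_i)$. Membership in $\aug(H_i)$ is decided by comparing cosets. Together with Theorem \ref{thm:compute}, this allows us to decide all inclusions among the left ideals $P_v$ and $T_v^n$.

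For $a\in KG_v$ and an edge $e$ starting at $v$, write $ae=\sum_f f\,a_{f,e}$, where $f$ runs over edges and $a_{f,e}\in KG_{\source(e)}$. Then $a\in T_v^{n+1}$ if and only if $a_{f,e}\in T^n_{\source(e)}$ for all $e$ and $f$. So once $T^n_v=T_v^{n+1}$ for all $v$, the chains are constant from that point on. Such an $n$ exists because the rings are Noetherian. We find it and test whether $P_v\subseteq T_v^n$ for all $v$.

The statement about $C^*_r(\G)$ follows from Proposition \ref{prop:cstar} and Theorem \ref{thm:known}.
\end{proof}

The kernel of the action of $G_v$ is $\bigcap_{D\in\D_v}D$. Hence the faithful quotient of $(G,E)$ is computable, and the theorem applies to it too. For faithful actions (Evr) holds, so the test $P_v\subseteq T_v^n$ also decides whether the singular ideal vanishes.

\section{Undecidability for automaton groups}

We use the theorem of Bartholdi and Mitrofanov \cite[Thms.~B and C]{BM} that no algorithm decides, given a finite automaton generating a contracting group and one of its states, whether that state has finite order. We also need a sufficient condition for the singular ideals to vanish. It is a form of the absence of extremely dangerous points \cite{NS}, and we include the proof.

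\begin{Lemma}\label{lem:free}
Let $G$ be a self-similar group over $Y$. Suppose that the following holds whenever $x\in Y^\omega$ and $F\subseteq G$ is a finite set of elements which fix $x$ but strongly fix no prefix of $x$: all sufficiently long prefixes of $x$ extend to a word moved by every element of $F$. Then $C^*_r(\G)$ and all the algebras $K\G$ are simple.
\end{Lemma}

\begin{proof}
Conditions (Cof) and (Cyc) hold as soon as $|Y|\geq2$, which we assume, and (Evr) holds by faithfulness. So it suffices to show that $J_K=0$ and $J=0$.

Let $\xi\in\G$, and let $U_1,\dots,U_r$ be basic bisections. Choose a basic bisection $U\ni\xi$, given by $pgq^*$, which is contained in every $U_i$ containing $\xi$. Write the source of $\xi$ as $qx$. After lengthening $q$, we may assume that each remaining $U_i$ either has source disjoint from $qY^\omega$, or is given on that cone by some $p_ig_iq^*$.

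If $p_i\ne p$, then $U_i$ misses $U$. If $p_i=p$, then $g^{-1}g_i$ strongly fixes no prefix of $x$. Those elements $g^{-1}g_i$ which move $x$ move all its long prefixes. By the hypothesis, some word $w$ is therefore moved by all the elements $g^{-1}g_i$. On the part of $U$ lying over $qwY^\omega$, the indicator function of each $U_i$ takes the same value as at $\xi$.

Thus every $f\in K\G$ takes the value $f(\xi)$ on a non-empty open set, and $J_K=0$. Now let $f\in C_r^*(\G)$ with $f(\xi)\ne0$. Approximating $f$ uniformly to within $|f(\xi)|/3$ by an element of $\CC\G$ shows that $f$ is non-zero on a non-empty open set. So $J=0$.
\end{proof}

The construction below follows the pattern of multispinal groups \cite{SS}, with an infinite group along the spine.

\begin{Theorem}\label{thm:undecidable}
Given a finite automaton generating a contracting group, and a state $h$, one can compute a finite automaton generating a group $G$ with the following properties.
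\begin{enumerate}
\item If $h$ has infinite order, then $C_r^*(\G)$ and all the algebras $K\G$ are simple.
\item If $h$ has finite order, then none of these algebras is simple.
\end{enumerate}
Consequently, for automaton groups, simplicity of $C_r^*(\G)$ is undecidable, and so is simplicity of $K\G$ for each field $K$.
\end{Theorem}

\begin{proof}
Let $L$ be the direct product of the given group with the group generated by the binary odometer $t$, acting on the product alphabet $X$. Then $L$ is a contracting automaton group. Compute a finite set $\mathcal N\subseteq L$ containing the sections of each element at all long words. This is possible by \cite[Lemma 2.11.2]{Nek}, since the word problem is decidable. Then compute a finite quotient $Q$ of $L$, given by the action on some level, in which every non-trivial element of $\mathcal N$ survives.

Put $Y=X\sqcup Q\sqcup\{\alpha,\beta,\gamma\}$. Let $L$ act on $X$ as before, with the same sections. Let it act on $Q$ by left multiplication and fix $\alpha,\beta,\gamma$, with trivial sections at all the new letters. This is a faithful self-similar action over $Y$. Add two states $b$ and $c$, which fix every letter and whose only non-trivial sections are
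\[
b|_\alpha=b,\qquad b|_\beta=h,\qquad b|_\gamma=t,\qquad c|_\alpha=c,\qquad c|_\beta=t .
\]
The states $b$ and $c$ commute, since $h$ and $t$ do. The sections of $b^ic^j$ at $\beta$ and $\gamma$ are $h^it^j$ and $t^i$, so $\langle b,c\rangle\cong\ZZ^2$. The groups $L$ and $\langle b,c\rangle$ have disjoint supports, so our automaton generates $G=L\times\langle b,c\rangle$.

Suppose that $h^n=1$ with $n\ge1$, and put $a=(1-b^n)(1-c)\in KG$. For each $k$, the element $b^n$ strongly fixes $\alpha^k\beta$, and $c$ strongly fixes $\alpha^ky$ for every letter $y\ne\alpha,\beta$. Hence $a$ is singular. It is not tight, because $a\alpha^k=\alpha^ka\ne0$. So $J_K\ne0$ for all $K$, and in particular $J\neq0$. This proves (2).

Suppose that $h$ has infinite order, and let $x$ and $F$ be as in Lemma \ref{lem:free}. If $x\ne\alpha^\omega$, then the sections of the elements of $F$ at any sufficiently long prefix of $x$ are non-trivial elements of $\mathcal N$. Appending a letter of $Q$ gives a word moved by all of $F$.

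If $x=\alpha^\omega$, then the sections of the elements of $F$ at $\alpha^k\beta$, for $k\geq1$, are finitely many elements $h^it^j$ with $(i,j)\ne(0,0)$. Those with $j\ne0$ move every sufficiently long word over $X$. The others have a common non-trivial power, so some word over $X$ is moved by all of them. Appending a long extension of this word to $\alpha^k\beta$ verifies the hypothesis of Lemma \ref{lem:free}. This proves (1).
\end{proof}

\section{Examples}

Katsura's formula makes sense in every rank. Given an integer $A\ge1$ and an integer $m\times m$ matrix $B$, take one edge for each $r\in\{0,\dots,A-1\}^m$. Let $g\in\ZZ^m$ send $r$ to $\hat r$ with section $\hat g$, where
\[
Bg+r=A\hat g+\hat r .
\]
Each of these edges has matrix $B/A$. Both examples below have $m=2$, one vertex and three such families of edges, so (Cof) and (Cyc) hold. We denote a path by the sequence of families to which its edges belong. The first two families have $A=2$ and the matrices
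\[
M_1=\begin{pmatrix}1/2&0\\0&0\end{pmatrix},\qquad M_2=\begin{pmatrix}0&0\\0&1/2\end{pmatrix},
\]
and the third has $A=1$. The paths $1^k$ and $2^k$ show that both actions are faithful.

\begin{Example}
Let $M_3$ be the identity. Every path stabilizer contains $\ZZ\oplus0$ or $0\oplus\ZZ$. These two subgroups are the limits of the stabilizers of $2^k$ and $1^k$ respectively, so they form $\D_v$. The matrix of $3^n$ vanishes on neither of them. By Corollary \ref{cor:abelian} and Proposition \ref{prop:cstar}, none of the algebras is simple. In rank one, a faithful action has no non-zero singular elements \cite[Prop.~5.1]{AS}, so this behaviour first appears in rank two.
\end{Example}

\begin{Example}
Let $M_3=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The stabilizer of $3^n1^k$ is $\{(i,j)\colon i+nj\in2^k\ZZ\}$. Letting $k$ and then $n$ tend to infinity gives $\D_v=\{0\}$, so all the algebras are simple. In the language of Section 5, rule (R2) with $z=1$ derives $0\oplus\QQ$. Rule (R1), applied to a component containing infinitely many powers of $M_3$, then derives $0$.

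The groupoid is not Hausdorff, since $(1,0)$ strongly fixes every $3^n2$ but no prefix of $3^\omega$. Moreover, every infinite path has a non-trivial stabilizer. So simplicity here is detected by a limit of stabilizers, although there is no free orbit of the kind used in \cite{AS}.
\end{Example}

\end{document}
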